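\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\wt}{\mathrm{wt}\,}
\newcommand{\pf}{\noindent\textbf{Proof:}\quad}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Modules for simple current extensions\\ without tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short algebraic proof of Yamauchi's theorem on the twisted modules
for simple current extensions of rational $C_2$-cofinite vertex operator
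algebras of CFT-type. Complete reducibility comes from an average over the
grading group. The existence of induced modules comes from a first-order
differential equation for one formal Laurent series.
\end{abstract}

\section{Introduction}

Many vertex operator algebras (VOAs) are built as simple current extensions
of known ones, and to work with such an extension one has to know its modules.
The basic result is due to Yamauchi \cite{Y}. Let $V^0$ be a simple rational
$C_2$-cofinite VOA of CFT-type, and let $V_D=\bigoplus_{\alpha\in D}V^\alpha$
be a simple current extension graded by a finite abelian group $D$.
His theorem has three parts.
\begin{enumerate}
\item[(1)] For each character $\sigma$ of $D$, all weak $\sigma$-twisted
$V_D$-modules are completely reducible.
\item[(2)] Each irreducible $V^0$-module $W$ occurs in an irreducible
$\sigma$-twisted $V_D$-module for exactly one $\sigma$, which can be read off
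from the exponents of intertwining operators.
\item[(3)] The irreducible twisted modules containing $W$ correspond to the
irreducible modules for a twisted group algebra of the stabilizer of $W$.
\end{enumerate}
We prove all three parts under the same hypotheses
(Theorem \ref{main}).

The proof in \cite{Y} rests on Huang's theorems on the convergence and
associativity of products of intertwining operators \cite{H1,H2}.
The shortest later proof that we know is categorical. One regards $V_D$ as a
commutative algebra in the braided tensor category of $V^0$-modules
\cite{KO,HKL,CKM}, induces $W$, and shows that the result is a twisted module
\cite{CM,Mc}. That route needs Huang's theorems to construct the category,
and it needs the comparison of categorical modules with VOA modules.
Part (1) has a separate history. Lam \cite{La} proved the rationality of
abelian extensions under assumptions on the $V^0$-modules. Dong and Han
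\cite{DH} showed that rationality of $V^G$ implies $g$-rationality of $V$ for
solvable $G$; they also address (2) for abelian $G$. Sun and Yang \cite{SuY}
proved that regularity passes between $V$ and $V^G$ for all finite $G$.

Our argument uses no product of general intertwining operators, no
convergence or analytic continuation, and no tensor category.
For (1) and (3), we let $D$ act on $V^0$-submodules by
$L\mapsto V^\alpha\cdot L$. Applied to graphs, this gives an action on
$V^0$-homomorphisms, over which we can average.
For (2), we study the series $Y(a,z)b$ in the top level of a fusion product.
After the substitution $z=e^t-1$, its matrix coefficients span a finitely
generated module over the polynomial ring in $\xi=e^t/(e^t-1)$.
The simple current property forces this module to have rank one. Its
generator therefore solves a first-order equation, and equals
$e^{dt}(e^t-1)^k$ with $k\in\Z$. The integrality of $k$ produces $\sigma$, and
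a residue calculation shows that the top level of a suitable module in the
orbit of $W$ satisfies the relations of the $\sigma$-twisted Zhu algebra.
Apart from basic formal calculus, we quote only Theorem \ref{abd} and the
facts on Zhu algebras stated in Section 3.1.

Several ideas are borrowed. Section 2 imitates Maschke's theorem and Clifford
theory for strongly graded rings (see \cite{Da}), and the irreducibility of
$V^\alpha\cdot W$ is already in \cite{SaY}. Deriving finite generation from
cofiniteness goes back to \cite{Z,H2}. Bounding a rank by the fibre at a
degenerate curve is the easier half of the factorization theorem for conformal
blocks \cite{TUY,NT,DGT}. We prove directly the one case that we need. Our
contribution is the observation that this bound, together with the twisted Zhu
algebra, is enough for the whole theorem.

Section 2 treats the decomposition of twisted modules and proves (1), and also
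(3) for those $W$ which occur in a twisted module. Section 3 shows that every
$W$ does occur, and ends with an example.

\section{Decomposition of modules for simple current extensions}

We fix a simple rational $C_2$-cofinite VOA $V^0$ of CFT-type. It need not be
self-dual. The top level of an irreducible $V^0$-module $W$ is written $W(0)$,
and its weight $h(W)$.

\begin{thm}[{\cite[Theorem 4.5, Proposition 5.2]{ABD}}]\label{abd}
Every weak $V^0$-module is a direct sum of irreducible ordinary modules. If $W$
is irreducible, then $C_2(W)=\mathrm{span}\{u_{-2}w\mid u\in V^0,\ w\in W\}$ has
finite codimension in $W$.
\end{thm}

The fusion product $U\boxtimes W$ is characterized by the property that
$\Hom_{V^0}(U\boxtimes W,N)$ is naturally the space of intertwining operators of
type $U\times W\to N$.

\begin{df}
An irreducible $V^0$-module $U$ is a {\it simple current} if $U\boxtimes W$ is
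irreducible whenever $W$ is. For a finite abelian group $D$, a
{\it $D$-graded simple current extension} is a simple VOA
$V_D=\bigoplus_{\alpha\in D}V^\alpha$, with the vacuum and Virasoro vector
$\omega$ of $V^0$, such that each $V^\alpha$ is a simple current and
$Y(a,z)b\in V^{\alpha+\beta}((z))$ for $a\in V^\alpha$, $b\in V^\beta$.
\end{df}

We fix such an extension and write $V=V_D$. For an irreducible $V^0$-module $W$
we put $W^\alpha=V^\alpha\boxtimes W$.
A character $\sigma\in D^*$ acts on $V^\alpha$ by the scalar
$\sigma(\alpha)=e^{2\pi i r(\alpha)}$, where $0\le r(\alpha)<1$.
Twisted modules are as in \cite[Section 3]{DLM}. Thus on a weak
$\sigma$-twisted module $M$, a vector $a\in V^\alpha$ acts by
$Y_M(a,z)=\sum_{n\in r(\alpha)+\Z}a_nz^{-n-1}$. For $b\in V$, $w\in M$ and large
$l\in r(\alpha)+\Z$, we have the weak associativity
\begin{equation}\label{wa}
(z_0+z_2)^lY_M(a,z_0+z_2)Y_M(b,z_2)w=(z_2+z_0)^lY_M(Y(a,z_0)b,z_2)w .
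\end{equation}
For subspaces $S\subset V$ and $L\subset M$, let $S\cdot L$ be the span of all
$a_nw$ with $a\in S$ and $w\in L$.

\subsection{The action of $D$ on submodules}

\begin{lem}\label{action}
We have $V^\alpha\cdot V^\beta=V^{\alpha+\beta}$. For a weak $\sigma$-twisted
$V$-module $M$, the maps $L\mapsto V^\alpha\cdot L$ define an action of $D$ on
the set of $V^0$-submodules of $M$. This action preserves inclusions,
intersections and irreducibility, and it fixes every $V$-submodule.
\end{lem}

\pf
The left side of \eqref{wa} is obtained from $z_0^lY_M(a,z_0)Y_M(b,z_2)w$ by
applying $e^{z_2\partial/\partial z_0}$. The right side is obtained from
$Y_M(Y(a,z_0)b,z_2)w$ by multiplying by $(z_2+z_0)^l$. Each operation and its
inverse involve only finite sums of coefficients, because the powers of $z_2$ in
the first series, and of $z_0$ in the second, are bounded below. So the vectors
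$a_mb_nw$ and the vectors $(a_jb)_nw$ have the same span. Hence
\[
V^\alpha\cdot(V^\beta\cdot L)=(V^\alpha\cdot V^\beta)\cdot L
\]
for any subspace $L$. Taking $M=V$, we see that $V\cdot V^\beta$ is a nonzero
submodule of $V$. It equals $V$ by simplicity, and comparing degrees gives
$V^\alpha\cdot V^\beta=V^{\alpha+\beta}$.

Thus $V^\alpha\cdot(V^\beta\cdot L)=V^{\alpha+\beta}\cdot L$, and $D$ acts on the
$V^0$-submodules by order-preserving bijections. Such bijections preserve
intersections and minimal nonzero elements. If $N$ is a $V$-submodule, then
$N=V^\alpha\cdot(V^{-\alpha}\cdot N)\subset V^\alpha\cdot N\subset N$.
\qed

\begin{lem}\label{transport}
Let $M,N$ be weak $\sigma$-twisted $V$-modules, $L\subset M$ a $V^0$-submodule,
and $p\in\Hom_{V^0}(L,N)$. For each $\alpha\in D$ there is a unique
$p^\alpha\in\Hom_{V^0}(V^\alpha\cdot L,N)$ such that
\[
p^\alpha(a_nw)=a_np(w)\qquad(a\in V^\alpha,\ w\in L).
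\]
The map $p\mapsto p^\alpha$ is linear, $p^0=p$, and
$(p^\beta)^\alpha=p^{\alpha+\beta}$.
\end{lem}

\pf
Let $\Gamma\subset M\oplus N$ be the graph of $p$. Since $\Gamma\cap N=0$,
Lemma \ref{action} gives $(V^\alpha\cdot\Gamma)\cap N=0$. So
$V^\alpha\cdot\Gamma$ is the graph of a $V^0$-homomorphism $p^\alpha$ on
$V^\alpha\cdot L$, and this satisfies the stated formula. The formula gives
uniqueness and linearity. The other assertions hold because $D$ acts on the
graphs.
\qed

\subsection{Complete reducibility}

\begin{thm}\label{regular}
Let $\sigma\in D^*$. Every weak $\sigma$-twisted $V$-module $M$ is a direct sum
of irreducible ordinary $\sigma$-twisted modules.
\end{thm}

\pf
Let $N\subset M$ be a $V$-submodule. By Theorem \ref{abd} there is a
$V^0$-linear projection $p:M\to N$. Each $p^\beta$ is defined on
$V^\beta\cdot M=M$ and is the identity on $V^\beta\cdot N=N$. Hence
\[
\pi=\frac1{|D|}\sum_{\beta\in D}p^\beta
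\]
is a projection onto $N$. It satisfies $\pi^\alpha=\pi$ for all $\alpha$, which
says that it is $V$-linear. So every submodule of $M$ has a complement. As for
modules over any ring, it follows that $M$ is a direct sum of irreducible
submodules.

An irreducible summand contains an irreducible $V^0$-submodule $W$, and so
equals $\sum_\alpha V^\alpha\cdot W$. This is a finite sum of irreducible
$V^0$-modules, so it is ordinary.
\qed

\begin{rem}
If $M$ is admissible and $N$ is graded, we may take $p$ to preserve degrees, and
then so does $\pi$. Thus $V$ is also $\sigma$-rational. It is $C_2$-cofinite by
Theorem \ref{abd}.
\end{rem}

\subsection{The twisted group algebra}

In this subsection $W$ is an irreducible $V^0$-submodule of a weak
$\sigma$-twisted $V$-module $M$.

\begin{lem}\label{orbit}
We have $V^\alpha\cdot W\cong W^\alpha$ and
$h(W^\alpha)-h(W)\in-r(\alpha)+\Z$. In particular, $W$ determines $\sigma$.
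\end{lem}

\pf
The module $V^\alpha\cdot W$ is irreducible by Lemma \ref{action}, and $Y_M$
restricts to a nonzero intertwining operator of type
$V^\alpha\times W\to V^\alpha\cdot W$. This gives a nonzero map, hence an
isomorphism, $W^\alpha\to V^\alpha\cdot W$. Since $V^\alpha$ has integral
weights, the powers of $z$ in this operator lie in $h(W^\alpha)-h(W)+\Z$. They
also lie in $-r(\alpha)+\Z$.
\qed
\medskip

Let $a\in V^\alpha$ act on $M\otimes\C[D]$ by $Y_M(a,z)\otimes e^\alpha$. This is
again a weak $\sigma$-twisted module, and it has the $D$-graded submodule
\[
P=\bigoplus_{\alpha\in D}P_\alpha,\qquad
P_\alpha=(V^\alpha\cdot W)\otimes e^\alpha\cong W^\alpha .
\]
Note that $V^\alpha\cdot P_\gamma=P_{\gamma+\alpha}$. For any $\gamma\in D$ and
any weak $\sigma$-twisted module $N$, restriction is an isomorphism
\begin{equation}\label{frob}
\Hom_V(P,N)\cong\Hom_{V^0}(P_\gamma,N).
\end{equation}
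Indeed, $P_\gamma$ generates $P$, and by Lemma \ref{transport} a map $p$ on
$P_\gamma$ extends to the $V$-homomorphism $\bigoplus_\alpha p^\alpha$.

Put $D_W=\{\alpha\in D\mid W^\alpha\cong W\}$. By \eqref{frob}, an isomorphism
$P_\gamma\to P_\delta$ extends to an endomorphism of $P$. This maps each
$P_{\gamma+\alpha}$ onto $P_{\delta+\alpha}$, so it is an automorphism of degree
$\delta-\gamma$. Therefore $D_W$ is the group of degrees of homogeneous
automorphisms of $P$, and $W^\gamma\cong W^\delta$ if and only if
$\delta-\gamma\in D_W$. We may thus write $W^s$ for $s\in D/D_W$.

For each $\alpha\in D_W$ choose an automorphism $\theta_\alpha$ of degree
$\alpha$, with $\theta_0=1$. By \eqref{frob} and Schur's lemma, these form a basis
of $\End_V(P)$. Hence
\[
\theta_\beta\theta_\alpha=\lambda(\alpha,\beta)^{-1}\theta_{\alpha+\beta}
\]
for a 2-cocycle $\lambda:D_W\times D_W\to\C^\times$. So the opposite algebra
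$E=\End_V(P)^{\mathrm{op}}$ is the twisted group algebra $\C^\lambda[D_W]$, with
product $e^\alpha e^\beta=\lambda(\alpha,\beta)^{-1}e^{\alpha+\beta}$.

\begin{thm}\label{clifford}
The assignment $N\mapsto U=\Hom_{V^0}(W,N)$ is a bijection from the isomorphism
classes of irreducible $\sigma$-twisted $V$-modules containing $W$ to those of
irreducible $\C^\lambda[D_W]$-modules. As a $V^0$-module,
$N\cong\bigoplus_{s\in D/D_W}W^s\otimes U$.
\end{thm}

\pf
By Theorem \ref{regular}, $P=\bigoplus_jN_j^{\oplus m_j}$ with finitely many
inequivalent irreducible modules $N_j$. By \eqref{frob}, the $N_j$ are exactly
the irreducible $\sigma$-twisted modules containing $W$. Now
$E\cong\prod_j\mathrm{Mat}_{m_j}(\C)$, and its irreducible modules are the spaces
$\Hom_V(P,N_j)=\Hom_{V^0}(W,N_j)$. Every $V^0$-constituent of $N_j$ is some
$W^s$, and by \eqref{frob} each $W^s$ has the multiplicity space $\Hom_V(P,N_j)$.
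\qed

\begin{rem}\label{dictionary}
We recover the form of this result given in \cite{Y} as follows. Choose
representatives $\gamma_s$ of the cosets $s\in\mathcal S=D/D_W$, with
$\gamma_0=0$, and take $W^s=P_{\gamma_s}$. For $a\in V^\alpha$ put
\[
\theta_{\alpha,s}=\theta_{\gamma_s+\alpha-\gamma_{s+\alpha}},\qquad
I^\alpha_s(a,z)=\theta_{\alpha,s}^{-1}Y_P(a,z)|_{W^s}.
\]
Then $I_s^\alpha$ is a nonzero intertwining operator of type
$V^\alpha\times W^s\to W^{s+\alpha}$. Define $\lambda_s$ by
$\theta_{\beta,s}\theta_{\alpha,s+\beta}
=\lambda_s(\alpha,\beta)^{-1}\theta_{\alpha+\beta,s}$.
By \eqref{wa} for $P$, the scalar $\lambda_s(\alpha,\beta)$ is the ratio of the
product $I^\alpha_{s+\beta}I^\beta_s$ to the iterate $I_s^{\alpha+\beta}\circ Y$.
So it is the cocycle of \cite{Y}, and it restricts to $\lambda$ on $D_W$.

The algebra $A_\lambda(D,\mathcal S)$ of \cite{Y} has a basis
$e^\alpha\otimes q(s)$ with
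\[
(e^\alpha\otimes q(s'))(e^\beta\otimes q(s))
=\delta_{s',s+\beta}\,\lambda_s(\alpha,\beta)^{-1}e^{\alpha+\beta}\otimes q(s).
\]
Sending $e^\alpha\otimes q(s)$ to the matrix with the single entry
$\theta_{\alpha,s}$ in position $(s+\alpha,s)$ identifies it with
$\mathrm{Mat}_{\mathcal S}(E)$. For $f\in U=\Hom_V(P,N)$ and $w\in W^s$ we have
$Y_N(a,z)f(w)=(f\theta_{\alpha,s})(I^\alpha_s(a,z)w)$. Thus the multiplicity
spaces of $N$ form the irreducible column module $U^{\mathcal S}$, and each of
them determines the others by induction and reduction.
\end{rem}

\section{Lifting modules to simple current extensions}

It remains to show that every irreducible $V^0$-module occurs in some twisted
$V$-module.

\subsection{Zhu algebras and bimodules}

We use the coordinate $t=\log(1+z)$. By \cite[Theorem 4.2.1]{Z}, the fields
\[
Y[a,t]=Y(e^{tL(0)}a,e^t-1)=\sum_{n\in\Z}a[n]t^{-n-1}
\]
make $V$ a vertex algebra with translation operator $T=\omega[0]=L(-1)+L(0)$.
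For $f\in\C((t))$ put $a(f)=\Res_tf(t)Y[a,t]$. The derivative property, skew
symmetry and the commutator formula of this vertex algebra read
\begin{gather}
Y[Ta,t]=\frac{d}{dt}Y[a,t],\qquad Y[a,t]b=e^{tT}Y[b,-t]a,\label{skew}\\
u(f)Y[a,t]b=Y[a,t]u(f)b+\sum_{i\ge0}\frac{f^{(i)}(t)}{i!}\,Y[u[i]a,t]b.
\label{comm}
\end{gather}
For homogeneous $a$, a change of variable gives
\begin{equation}\label{change}
a(f)=\Res_z\,f(\log(1+z))\,(1+z)^{\wt a-1}\,Y(a,z).
\end{equation}
We need the following elements of $\C((t))$:
\[
\xi=\frac{e^t}{e^t-1},\qquad g_0=\xi(\xi-1)=\frac{e^t}{(e^t-1)^2},\qquad
g_r=\frac{e^{rt}}{e^t-1}\quad(0<r<1).
\]
They satisfy
\begin{equation}\label{xi}
\xi=t^{-1}+O(1),\qquad \frac{d\xi}{dt}=\xi(1-\xi),\qquad \xi(-t)=1-\xi(t).
\end{equation}
By \eqref{change}, the usual definitions of \cite{Z,FZ,DLM} take the form
below.

Let $B^\alpha$ be the quotient of $V^\alpha$ by the span of all $u(g_0)m$ with
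$u\in V^0$ and $m\in V^\alpha$. Write $\overline m$ for the class of $m$. The
formulas
\[
u\,\overline m=\overline{u(\xi)m},\qquad
\overline m\,u=\overline{u(\xi-1)m}
\]
make $A=B^0$ the Zhu algebra of $V^0$, and make $B^\alpha$ an $A$-bimodule
\cite[Theorem 1.5.1]{FZ}. Consequently, if $f$ is a polynomial in $\xi$ of degree
at most two, with values $c_0$ at $\xi=0$ and $c_1$ at $\xi=1$, then
\begin{equation}\label{bimod}
\overline{u(f)m}=c_1\,u\,\overline m-c_0\,\overline m\,u .
\end{equation}
In particular $\overline{u[0]m}=u\,\overline m-\overline m\,u$ and
$\overline{Tm}=\omega\,\overline m-\overline m\,\omega$.

We quote three facts.
\begin{enumerate}
\item[(Z1)] (\cite{Z}, \cite{DLM}) The algebra $A$ is finite-dimensional and
semisimple. The map $W\mapsto W(0)$ is a bijection between the classes of
irreducible $V^0$-modules and of irreducible $A$-modules, where $u$ acts by its
zero mode $u_{\wt u-1}$. The space $W(0)$ consists of the vectors killed by all
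weight-lowering modes.
\item[(Z2)] (\cite[Theorem 1.5.2]{FZ}, \cite[Theorem 2.11]{Li}) Since $V^0$ is
rational, for irreducible $W$ and $N$ the space of intertwining operators of
type $V^\alpha\times W\to N$ is isomorphic to
$\Hom_A(B^\alpha\otimes_AW(0),N(0))$.
\item[(Z3)] (\cite[Sections 2 and 6]{DLM}) For $\sigma\in D^*$, let $O_\sigma$ be
the span of all $a(g_{r(\alpha)})b$ with $\alpha\in D$, $a\in V^\alpha$ and
$b\in V$. Then $A_\sigma=V/O_\sigma$ is an associative algebra, possibly zero.
The product of $a\in V^\alpha$ and $b$ is $a(\xi)b$ if $r(\alpha)=0$, and is zero
otherwise. Every $A_\sigma$-module is the space of vectors killed by all
degree-lowering modes in some admissible $\sigma$-twisted $V$-module, with $V^0$
acting by zero modes.
\end{enumerate}
By (Z1) and (Z2), for every irreducible $W$ we have
\begin{equation}\label{fz}
B^\alpha\otimes_AW(0)\cong(V^\alpha\boxtimes W)(0),
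\end{equation}
and this $A$-module is irreducible because $V^\alpha$ is a simple current.

\subsection{Two-point functions}

Fix an irreducible $V^0$-module $W$. Put
$Z^\alpha=B^\alpha\otimes_AW(0)\cong W^\alpha(0)$ and $h_\alpha=h(W^\alpha)$.
Thus $Z^0=W(0)$, and $\omega$ acts on $Z^\alpha$ by $h_\alpha$.
For $a\in V^\alpha$, $b\in V^\beta$, $w\in Z^0$, and $\nu$ in the right
$A$-module $(Z^{\alpha+\beta})^*$, define
\[
F(\nu,a,b,w)=\bigl\langle\nu,\ \overline{Y[a,t]b}\otimes w\bigr\rangle\in\C((t)).
\]
Let $X_{\alpha,\beta}\subset\C((t))$ be the $\C[\xi]$-module spanned by these
series.

For $m\in V^{\alpha+\beta}$ we have
$\overline{Tm}\otimes w=(h_{\alpha+\beta}-h_0)\,\overline m\otimes w$. So
\eqref{skew} gives
\begin{equation}\label{swap}
F(\nu,b,a,w)(t)=e^{(h_{\alpha+\beta}-h_0)t}\,F(\nu,a,b,w)(-t).
\end{equation}
Let $u\in V^0$, let $f,c_0,c_1$ be as in \eqref{bimod}, and put
\[
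R=c_1F(\nu u,a,b,w)-c_0F(\nu,a,b,uw).
\]
Then
\begin{align}
F(\nu,a,u(f)b,w)+\sum_{i\ge0}\frac{f^{(i)}(t)}{i!}\,F(\nu,u[i]a,b,w)&=R,
\label{w1}\\
F(\nu,u(f)a,b,w)+\sum_{i\ge0}\frac{f^{(i)}(-t)}{i!}\,F(\nu,a,u[i]b,w)&=R.
\label{w2}
\end{align}
The first identity is \eqref{comm} combined with \eqref{bimod}. The second
follows from the first by exchanging $a$ and $b$ and using \eqref{swap}.
By \eqref{xi}, the coefficients $f^{(i)}(\pm t)$ lie in $\C[\xi]$, and they are
divisible by $\xi(\xi-1)$ when $i\ge1$.

\begin{lem}\label{free}
The $\C[\xi]$-module $X_{\alpha,\beta}$ is free of finite nonzero rank.
\end{lem}

\pf
By Theorem \ref{abd}, $C_2(V^\gamma)$ has a finite-dimensional graded complement
$K^\gamma$ in $V^\gamma$. We show by induction on $\wt a+\wt b$ that
$X_{\alpha,\beta}$ is generated by the series with $a\in K^\alpha$ and
$b\in K^\beta$.

Let $u$, $a'$ and $b$ be homogeneous. By \eqref{change}, $u(g_0)a'$ equals
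$u_{-2}a'$ plus terms of lower weight, and for $i\ge0$ the components of $u[i]b$
have weight less than $\wt u+\wt b$. So \eqref{w2} with $f=g_0$, for which $R=0$,
writes $F(\nu,u_{-2}a',b,w)$ as a $\C[\xi]$-combination of series of lower total
weight. Likewise \eqref{w1} reduces $F(\nu,a,u_{-2}b',w)$. This completes the
induction.

As $\nu$ and $w$ range over finite-dimensional spaces, $X_{\alpha,\beta}$ is
finitely generated. It lies in the field $\C((t))$, so it is torsion-free, and
hence free. It is nonzero because the coefficients of the series $Y[a,t]b$ span
$V^\alpha\cdot V^\beta=V^{\alpha+\beta}$, and $Z^{\alpha+\beta}\ne0$.
\qed

\begin{prop}\label{key}
For all $\alpha,\beta\in D$ the following hold:
\begin{enumerate}
\item[(i)] $V^\alpha\boxtimes W^\beta\cong W^{\alpha+\beta}$;
\item[(ii)] $k=h_{\alpha+\beta}-h_\alpha-h_\beta+h_0$ is an integer;
\item[(iii)] $X_{\alpha,\beta}=\C[\xi]\,e^{(h_\alpha-h_0)t}(e^t-1)^k$.
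\end{enumerate}
\end{prop}

\pf
Write $X=X_{\alpha,\beta}$, and let $\equiv$ denote congruence modulo
$(\xi-1)X$. Modulo $\xi-1$ we have $f(t)=c_1$ and $f(-t)=c_0$, while the higher
derivatives vanish. So \eqref{w1} and \eqref{w2} become
\begin{align}
F(\nu,a,u(f)b,w)+c_1F(\nu,u[0]a,b,w)&\equiv R,\label{r1}\\
F(\nu,u(f)a,b,w)+c_0F(\nu,a,u[0]b,w)&\equiv R.\label{r2}
\end{align}
Taking $f=g_0$ shows that the class of $F$ depends only on $\overline a$ and
$\overline b$. We then obtain
\begin{align*}
F(\nu,u\overline a,\overline b,w)&\equiv F(\nu u,\overline a,\overline b,w)
&&\text{from \eqref{r2} with $f=\xi$},\\
F(\nu,\overline a,\overline bu,w)&\equiv F(\nu,\overline a,\overline b,uw)
&&\text{from \eqref{r1} with $f=\xi-1$},\\
F(\nu,\overline a,u\overline b,w)&\equiv F(\nu,\overline au,\overline b,w)
&&\text{from \eqref{r1} with $f=\xi$}.
\end{align*}
The third line also uses the first line and
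$\overline{u[0]a}=u\overline a-\overline au$. Hence $F$ induces a surjection
\[
(Z^{\alpha+\beta})^*\otimes_AB^\alpha\otimes_AZ^\beta\longrightarrow X/(\xi-1)X .
\]
By \eqref{fz} and Schur's lemma, the left side has dimension one if (i) holds and
is zero otherwise. By Lemma \ref{free}, the dimension of the right side is the
rank of $X$, which is positive. So (i) holds, and $X=\C[\xi]\varphi$ for some
nonzero $\varphi\in\C((t))$.

Next, \eqref{skew} and the congruences above give
\[
\frac d{dt}F(\nu,a,b,w)=F(\nu,Ta,b,w)
\equiv F(\nu,\omega\overline a-\overline a\omega,\overline b,w)
\equiv(h_{\alpha+\beta}-h_\beta)F(\nu,a,b,w).
\]
Since $d/dt$ maps $\C[\xi]$ into $(\xi-1)\C[\xi]$, it preserves $X$ and acts on
$X/(\xi-1)X$ by the scalar $h_{\alpha+\beta}-h_\beta$. Thus
\begin{equation}\label{ode}
\varphi'/\varphi=p(\xi)\quad\text{for a polynomial $p$ with}\quad
p(1)=h_{\alpha+\beta}-h_\beta .
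\end{equation}
By \eqref{swap}, the module $X_{\beta,\alpha}$ is generated by
$e^{(h_{\alpha+\beta}-h_0)t}\varphi(-t)$, whose logarithmic derivative is
$h_{\alpha+\beta}-h_0-p(1-\xi)$. By \eqref{ode} for the pair $(\beta,\alpha)$,
this takes the value $h_{\alpha+\beta}-h_\alpha$ at $\xi=1$. Hence
$p(0)=h_\alpha-h_0$.

Finally, the logarithmic derivative of a nonzero Laurent series has at most a
simple pole, with integral residue. As $\xi=t^{-1}+O(1)$, the polynomial $p$ has
degree at most one, and its slope $p(1)-p(0)=k$ is an integer. This is (ii).
Solving $\varphi'/\varphi=h_\alpha-h_0+k\xi$ gives (iii).
\qed

\subsection{Induced modules}

By Proposition \ref{key}(ii), the map $\chi(\alpha)=h_\alpha-h_0+\Z$ is a
homomorphism $D\to\C/\Z$. Since $D$ is finite, the numbers
$d_\alpha=h_\alpha-h_0$ are rational. Define $\hat\chi\in D^*$ by
$\hat\chi(\alpha)=e^{-2\pi i\chi(\alpha)}$.

\begin{thm}\label{lift}
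The module $W$ occurs in an irreducible $\hat\chi$-twisted $V$-module.
\end{thm}

\pf
Put $\sigma=\hat\chi$. By Proposition \ref{key}(i) and (ii), replacing $W$ by
$W^\gamma$ changes neither $\chi$ nor the set of modules $W^\alpha$. By
Lemma \ref{orbit}, a twisted module containing $W^\gamma$ also contains
$V^{-\gamma}\boxtimes W^\gamma\cong W$. Choosing $\gamma$ with $d_\gamma$
minimal, we may therefore assume that $d_\alpha\ge0$ for all $\alpha$.

We claim that $O_\sigma\cap V^0$ acts as zero on $W(0)$. This space is spanned by
the vectors $a(g_r)b$ with $a\in V^\alpha$, $b\in V^{-\alpha}$ and $r=r(\alpha)$.
The matrix coefficients of such a vector on $W(0)$ are the residues
$\Res_t\,g_rF(\nu,a,b,w)$. By Proposition \ref{key}(iii), the series $g_rF$ is a
$\C[\xi]$-multiple of
\[
g_r\,e^{d_\alpha t}(e^t-1)^{-d_\alpha-d_{-\alpha}}
=\frac{e^{mt}}{(e^t-1)^{m+n}}=\xi^m(\xi-1)^n,
\]
where
\[
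(m,n)=\begin{cases}
(d_\alpha+1,\ d_{-\alpha}+1)&\text{if } r=0,\\
(d_\alpha+r,\ d_{-\alpha}+1-r)&\text{if } r>0.
\end{cases}
\]
Both $m$ and $n$ are positive. They are integers because $d_\alpha+r$ and
$d_\alpha+d_{-\alpha}$ are. So $g_rF$ lies in $\xi(\xi-1)\C[\xi]$. By \eqref{xi}
it is the $t$-derivative of a polynomial in $\xi$, and its residue is zero. This
proves the claim.

The algebra $A_\sigma$ inherits the $D$-grading of $V$. Its degree zero part
$A_\sigma^0=V^0/(O_\sigma\cap V^0)$ is a quotient of $A$, and by the claim it acts
on $W(0)$. The graded $A_\sigma$-module $A_\sigma\otimes_{A_\sigma^0}W(0)$ has
$W(0)$ as its degree zero part. By (Z3), there is a $\sigma$-twisted module $M$
in which a copy of the $A$-module $W(0)$ is killed by all weight-lowering modes
of $V^0$. Decompose $M$ into irreducible $V^0$-modules. By (Z1), this copy lies
in the direct sum of their top levels, so one of them is isomorphic to $W$. By
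Theorem \ref{regular}, $W$ occurs in an irreducible summand of $M$.
\qed
\medskip

We have now obtained all of Yamauchi's theorem.

\begin{thm}[\cite{Y}]\label{main}
Let $V_D$ be a $D$-graded simple current extension of a simple rational
$C_2$-cofinite VOA $V^0$ of CFT-type, with $D$ finite abelian. Let $W$ be an
irreducible $V^0$-module.
\begin{enumerate}
\item[(1)] For every $\sigma\in D^*$, each weak $\sigma$-twisted $V_D$-module is
a direct sum of irreducible ordinary ones. In particular, $V_D$ is regular.
\item[(2)] There is a homomorphism $\chi:D\to\Q/\Z$ such that, for all $\alpha$
and $\beta$, the powers of $z$ in intertwining operators of type
$V^\alpha\times W^\beta\to W^{\alpha+\beta}$ lie in the coset $\chi(\alpha)$.
The module $W$ occurs in an irreducible $\sigma$-twisted $V_D$-module, where
$\sigma\in D^*$, if and only if $\sigma=e^{-2\pi i\chi}$.
\item[(3)] The irreducible twisted modules containing $W$ correspond bijectively
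to the irreducible $\C^\lambda[D_W]$-modules $U$. The one corresponding to $U$ is
$\bigoplus_{s\in D/D_W}W^s\otimes U$, with the vertex operators given in
Remark \ref{dictionary}.
\end{enumerate}
\end{thm}

\pf
Part (1) is Theorem \ref{regular}. In (2), the powers of $z$ lie in
$h_{\alpha+\beta}-h_\beta+\Z$, which is $\chi(\alpha)$ by
Proposition \ref{key}(ii). The rest of (2) is Theorem \ref{lift} and
Lemma \ref{orbit}. By (2), Theorem \ref{clifford} applies to every $W$, and this
gives (3).
\qed

\subsection{A lattice example}

Let $L=\Z\rho$ with $(\rho,\rho)=2$. Then $V_L=V_{2L}\oplus V_{2L+\rho}$ is a
$\Z/2\Z$-graded simple current extension. For $W=V_{2L+\rho/4}$ we have
$W^1=V_{2L-3\rho/4}$, so $h_0=1/16$ and $h_1=9/16$. Proposition \ref{key} gives
$X_{1,1}=\C[\xi]\varphi$ with $\varphi=e^{t/2}/(e^t-1)$. This agrees with direct
computation: up to nonzero scalars, the pairs $(a,b)=(e^{\rho},e^{-\rho})$ and
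$(e^{-\rho},e^{\rho})$ give
\[
\frac{e^{3t/2}}{(e^t-1)^2}=\xi\varphi
\qquad\text{and}\qquad
\frac{e^{t/2}}{(e^t-1)^2}=(\xi-1)\varphi .
\]
Here $\chi(1)=\frac12+\Z$ and $g_{1/2}\varphi=\xi(\xi-1)$, and $W$ lifts to the
twisted module $W\oplus W^1$.

\end{document}
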